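\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=0.9in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{L_2(\mathbb{R})}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\GS}{\operatorname{\mathsf{GS}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\gl}{\lambda}
\newcommand{\gep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
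\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title{Wilson Bases and Tight Gabor Frames with Arbitrary Redundancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every tight Gabor frame of redundancy two with a real even window can be turned into an orthonormal Wilson basis by combining its elements in pairs. Gr\"ochenig asked whether a similar construction is possible for redundancy three, and the question has since been raised for arbitrary redundancy. We prove that two is the only redundancy greater than one with this property. For every other real redundancy, and for a residual set of tight Schwartz windows, no orthonormal basis consists of linear combinations of a bounded number of frame elements. This holds even if the combinations depend on the window and have no shift-invariant structure. It also holds for exponentially localized windows and under any finite group of lattice symmetries imposed on the window.
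\end{abstract}

\keywords{Wilson bases, tight Gabor frames, redundancy, shift-invariant spaces, dimension function, Zak transform, algebraic independence}
\subjclass[2020]{42C15, 42C40, 46L87}
\maketitle

\section{Introduction and Motivations}

By the Balian--Low theorem, a Gabor orthonormal basis cannot have a window that is well localized in both time and frequency. Redundant tight Gabor frames can have such windows, and Wilson bases remove the redundancy without losing the localization (\cite{djj91,grobook}). In this paper we determine the redundancies for which this removal is always possible.

Throughout the paper $0<\alpha<1$, and for $\gl=(n,m)\in\R^2$ we write
\[
\pi(\gl)f(x):=e^{2\pi i m(x-\alpha n/2)}f(x-\alpha n),\qquad f\in\LL .
\]
The \emph{Gabor system} of $g\in\LL$ is $\GS(g):=\{\pi(\gl)g:\gl\in\Z^2\}$, and its \emph{redundancy} is $1/\alpha$. Its lattice is $\alpha\Z\times\Z$. Every other lattice of covolume $\alpha$ is reduced to this one by a metaplectic operator, which is a dilation for a rectangular lattice (\cite[Section~9.4]{grobook}). We call $g$ a \emph{tight window} if $\|g\|=1$ and
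\begin{equation}\label{tight}
f=\alpha\sum_{\gl\in\Z^2}\la f,\pi(\gl)g\ra\pi(\gl)g,\qquad f\in\LL .
\end{equation}
Daubechies, Jaffard and Journ\'e \cite{djj91} proved that if $\alpha=1/2$ and $g$ is any tight window with real-valued Fourier transform $\wh g$, then the functions
\begin{equation}\label{djj}
\begin{gathered}
g(x-j),\qquad \sqrt2\,g(x-\tfrac j2)\cos(2\pi mx)\quad(j+m\text{ even}),\\
\sqrt2\,g(x-\tfrac j2)\sin(2\pi mx)\quad(j+m\text{ odd}),
\end{gathered}
\end{equation}
with $j\in\Z$ and $m\in\N$, form an orthonormal basis of $\LL$. Each of them is a combination of at most two elements of $\GS(g)$.

We say that a system in $\LL$ is \emph{$K$-sparse over $g$} if each of its elements is a linear combination of at most $K$ elements of $\GS(g)$. A \emph{Wilson-type basis over $g$} is an orthonormal basis of $\LL$ that is $K$-sparse over $g$ for some $K\in\N$. This definition is deliberately wide. The frame elements and the coefficients may depend on $g$, a frame element may be used infinitely often, and no invariance is required.

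Gr\"ochenig \cite[p.~168]{grobook} asked whether a Wilson basis can be obtained from a tight Gabor frame of redundancy three. Okoudjou \cite[Section~4]{oko19} discusses this as one of three open problems in Gabor analysis, in the following form: given a well-localized tight Gabor frame of redundancy greater than two, can one construct an orthonormal basis from it by taking suitable linear combinations?

Kutyniok and Strohmer \cite{ks05} extended \eqref{djj} to all lattices of redundancy two. Bownik, Jakobsen, Lemvig and Okoudjou \cite{bjlo17} obtained Wilson bases of $L_2(\R^d)$ from redundancies $2^k$ with $k\le d$. For redundancy three, Wojdy{\l}{\l}o \cite{woj11} obtained Parseval frames of three-term combinations. The closest negative result known to us is that of Bhimani and Okoudjou \cite[Theorem~1.3]{bo18}. They showed that one particular two-term formula never gives an orthonormal basis when the redundancy is an integer $N\ge3$ and the window is bandlimited or exponentially localized. They suggested that $N$-term combinations should be used instead.

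The basis \eqref{djj} requires a symmetry of the window, and other redundancies might call for other symmetries. We therefore treat all finite groups of lattice symmetries at once. For $\rho\in GL_2(\Z)$ there is an operator $U_\rho$, unique up to a unimodular factor, such that
\begin{equation}\label{Urho}
U_\rho\pi(\gl)U_\rho^{-1}=\pi\big((\det\rho)\rho\gl\big),\qquad\gl\in\R^2 .
\end{equation}
It is a metaplectic operator if $\det\rho=1$, and a metaplectic operator composed with complex conjugation if $\det\rho=-1$. Fix a finite subgroup $G$ of $GL_2(\Z)$ and a choice of $U_\rho$ for $\rho\in G$. Let $\cB$ be either the Schwartz space $\cS$ or, for some $\gep>0$, the Banach space $\cB_\gep\subset\cS$ of continuous functions with $\sup|f(x)|e^{\gep|x|}+\sup|\wh f(\xi)|e^{\gep|\xi|}<\infty$. Define
\[
\cT:=\{g\in\cB: g\text{ is a tight window and }U_\rho g=g\text{ for all }\rho\in G\}.
\]
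The trivial group imposes no symmetry. The group $\{\diag(\pm1,\pm1)\}$, acting by reflection and conjugation, gives the real even windows. Groups of order $3$, $4$ or $6$ give windows with rotational symmetry in phase space.

Our main result (Theorem~\ref{thm:main}) is the following. \emph{If $\alpha\ne1/2$, then for every $g$ in a residual subset of $\cT$ and every $K$, each orthonormal system that is $K$-sparse over $g$ has an infinite-dimensional orthogonal complement.} So the question, as stated above for a given frame, has a negative answer for redundancy three and for every other redundancy $1/\alpha\ne2$. One may also ask for a single, specially designed window that admits a Wilson-type basis. Our theorem does not exclude such windows; it shows that they form a meager set.

A related construction is Han's reduction of generators in \cite{han17}. He replaces a Bessel family with countably many generators, spanning a shift-invariant space of length $r$, by $r$ generators with the same frame operator, working fiber by fiber with Gram matrices (\cite[Lemma~3.1]{han17}). The coefficients are measurable periodic functions, and in one dimension they can sometimes be taken to be trigonometric polynomials (\cite[Theorem~3.5]{han17}). The basis \eqref{djj} is a reduction of this kind with finite combinations, since it is shift-invariant and has the same frame operator as $\GS(g)$ up to a factor (\cite{bjlo17}). Our obstruction also involves generators and fiber dimensions. For rational $\alpha$ we replace the infinitely many elements of a sparse orthonormal system by finitely many generators over a field of trigonometric rational functions, and then show that the dimension function is too small. For irrational $\alpha$ there are no finite-dimensional fibers, and a determinant takes the place of the dimension count.

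Section~2 collects the algebraic setting and three lemmas. In Section~3 we show that the ambiguity values of most windows are algebraically independent, and that for these windows orthogonality forces algebraic identities. Section~4 treats rational redundancy. Section~5 treats irrational redundancy, states the main theorem, and ends with an example on the sharpness of its hypotheses.

\section{Some Auxiliary Results}

In this section we recall the algebra of time-frequency shifts and prove three lemmas for later use.

Put $\omega:=e^{\pi i\alpha}$ and $\sigma((n,m),(n',m')):=mn'-m'n$. Then
\begin{equation}\label{rule}
\pi(\gl)\pi(\mu)=\omega^{\sigma(\gl,\mu)}\pi(\gl+\mu),\qquad\pi(\gl)^*=\pi(-\gl).
\end{equation}
Let $\cA_1$ be the Banach $*$-algebra of formal sums $c=\sum_{\gl\in\Z^2}c(\gl)\pi(\gl)$ with $\|c\|_1:=\sum|c(\gl)|<\infty$ and with the operations \eqref{rule}. It acts on $\LL$. Let $\cA$ be the subalgebra of finite sums, and write $[c,d]:=cd-dc$. The functional $\tau(c):=c(0)$ is a trace.

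The element $\pi(\gl)$ is central exactly when $\gl\in\Lambda_0:=\Z^2\cap\alpha^{-1}\Z^2$. Here $\Lambda_0=\{0\}$ if $\alpha$ is irrational, and $\Lambda_0=N\Z^2$ if $\alpha=p/N$ in lowest terms. Let $\mathsf E(c)$ be the part of $c$ supported on $\Lambda_0$. By \eqref{rule},
\begin{equation}\label{average}
\mathsf E(c)=\lim_{k\to\infty}\frac1{(2k+1)^2}\sum_{\mu\in\Z^2\cap[-k,k]^2}\pi(\mu)\,c\,\pi(\mu)^*\qquad\text{in }\cA_1 .
\end{equation}

For $\rho\in G$ put $c^\rho:=\sum c(\gl)\pi(\rho\gl)$. This linear map commutes with $*$. It is an automorphism for $\rho\in G_+:=G\cap SL_2(\Z)$, and it reverses products for $\rho\in G_-:=G\setminus G_+$. By \eqref{Urho},
\begin{equation}\label{Uc}
U_\rho cU_\rho^{-1}=c^\rho\quad(\rho\in G_+),\qquad U_\rho cU_\rho^{-1}=(c^\rho)^*\quad(\rho\in G_-).
\end{equation}

Let $A_g(\gl):=\la\pi(\gl)g,g\ra$ be the ambiguity function. By the Wexler--Raz relations (\cite[Section~7.3]{grobook}), a unit vector $g\in\cS$ is a tight window if and only if
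\begin{equation}\label{wr}
A_g(\gl)=0\qquad\text{for all }\gl\in\alpha^{-1}\Z^2\setminus\{0\}.
\end{equation}
Hence $\cT$ is closed in $\cB$ and is a complete metric space. For $g\in\cT$ we have $A_g(-\gl)=\ol{A_g(\gl)}$ and $A_g(\rho\gl)=A_g(\gl)$ for $\rho\in G$.

Let $\cO$ be the set of $G$-orbits in $\Z^2\setminus\Lambda_0$. For $o\in\cO$ let $A_g(o)$ be the value of $A_g$ on $o$, and put $L_o(c):=\sum_{\gl\in o}c(\gl)$. Then
\begin{equation}\label{inner}
\la cg,dg\ra=(d^*c)(0)+\sum_{o\in\cO}L_o(d^*c)A_g(o),\qquad c,d\in\cA,\ g\in\cT .
\end{equation}
We call $c$ and $d$ \emph{formally orthogonal} if $L_o(d^*c)=0$ for all $o\in\cO$. Equivalently, $\sum_{\rho\in G}(d^*c)^\rho$ is supported on $\Lambda_0$.

We also use the projection attached to a tight window (see \cite{luef11,rie88}). For $f,h\in\cS$ let $\mathsf b(f,h):=\alpha\sum_\gl\la f,\pi(\gl)h\ra\pi(\gl)\in\cA_1$. Comparing coefficients gives $c\,\mathsf b(f,h)=\mathsf b(cf,h)$ and $\mathsf b(f,h)^*=\mathsf b(h,f)$. For $g\in\cT$ put $P_g:=\mathsf b(g,g)$. Since $P_gg=g$ by \eqref{tight}, we obtain
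\begin{equation}\label{Pg}
P_g=P_g^*=P_g^2=P_g^\rho,\qquad\mathsf E(P_g)=\alpha,\qquad\tau(cP_g)=\alpha\la cg,g\ra .
\end{equation}

We shall use the infinite form of the sunflower lemma of Erd\H os and Rado \cite{er60}: an infinite sequence of sets of size at most $K$ has an infinite subsequence in which any two terms have the same intersection. This follows by induction on $K$, since either some point lies in infinitely many terms or there is a pairwise disjoint subsequence.

The first lemma is an elementary case of Lang's theorem on curves in a torus \cite{lang60}.

\begin{lemma}\label{lem:lines}
Let $t\in\C\setminus\{0\}$ not be a root of unity, and let $f(\xi)=\sum_\kappa f_\kappa\xi^\kappa$ be a nonzero Laurent polynomial in two variables. Then $\{(n,m)\in\Z^2:f(t^n,t^m)=0\}$ lies in a finite union of lines.
\end{lemma}

\begin{proof}
An element of infinite multiplicative order in a finitely generated field has absolute value different from one for some absolute value on that field (\cite[Lemma~4.1]{tits72}). Apply this to $t$ and the field generated by $t$ and the $f_\kappa$. If a sum of $r$ nonzero terms vanishes, then its largest term is at most $r$ times the second largest in absolute value. So $f(t^n,t^m)=0$ implies that, for two distinct exponents $\kappa,\kappa'$ of $f$, the integer $(\kappa-\kappa')\cdot(n,m)$ is bounded by a constant depending only on $f$ and $t$.
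\end{proof}

The next lemma limits how heavily a sparse orthonormal system can use one frame element. It relies on Linnell's theorem \cite{lin99} that the time-frequency shifts of a nonzero function in $\LL$ along a lattice are linearly independent.

\begin{lemma}\label{lem:columns}
Let $g\in\cT$ and $K\in\N$. There is a constant $C$ such that $\sum_i|c_i(\gl)|^2\le C$ for all $\gl\in\Z^2$, whenever $\{c_ig\}_i$ is orthonormal with $c_i\in\cA$ and $\#\supp c_i\le K$.
\end{lemma}

\begin{proof}
For each finite set $S\subset\Z^2$ containing $0$, choose $h_S\in\LL$ with $\la\pi(\gl)g,h_S\ra=\delta_{\gl,0}$ for $\gl\in S$. Choose $\gep_S>0$ with $\sum_S\gep_S\le1/(4K)$, and finite sets $B_S\supseteq S$ with $\sum_{\gl\notin B_S}|\la\pi(\gl)g,h_S\ra|^2\le\gep_S$.

The sets $S'$ with $0\in S'$ and $\#S'\le K$ form a compact subset of $\{0,1\}^{\Z^2}$, and each condition $S'\cap B_S=S$ is open. Hence there is a finite family $\mathcal F$ such that every such $S'$ satisfies $S'\cap B_S=S$ for some $S\in\mathcal F$.

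It suffices to treat finite orthonormal systems. Let $M:=\max_\gl\sum_i|c_i(\gl)|^2$. After applying a time-frequency shift to the system, the maximum is attained at $0$. If $c_i(0)\ne0$, choose $S\in\mathcal F$ with $\supp c_i\cap B_S=S$. Then
\[
|c_i(0)|^2\le2|\la c_ig,h_S\ra|^2+2K\sum_{\gl\notin B_S}|c_i(\gl)|^2|\la\pi(\gl)g,h_S\ra|^2 .
\]
Summing over $i$ and using Bessel's inequality gives $M\le2\sum_{S\in\mathcal F}\|h_S\|^2+M/2$. So $C:=4\sum_{S\in\mathcal F}\|h_S\|^2$ works.
\end{proof}

For families $X=(X_\rho)_{\rho\in G}$ and $Y=(Y_\rho)_{\rho\in G}$ of $N\times N$ matrices, and an $N\times p$ matrix $F$, define
\begin{equation}\label{BPi}
\begin{split}
B(X,Y)&:=\sum_{\rho\in G_+}Y_\rho^*X_\rho+\sum_{\rho\in G_-}X_\rho Y_\rho^*,\\
\Theta_F(X)&:=\big((X_\rho F)_{\rho\in G_+},(F^*X_\rho)_{\rho\in G_-}\big).
\end{split}
\end{equation}
The map $\Theta_F$ is linear with values in $\mathsf V:=(\C^{N\times p})^{G_+}\oplus(\C^{p\times N})^{G_-}$. A matrix is called \emph{scalar} if it is a multiple of the identity. The next lemma is where redundancy two becomes exceptional.

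\begin{lemma}\label{lem:fiber}
Let $1\le p<N$, and suppose that $N\ge3$ or $G_-=\emptyset$. Let $H$ be a complex subspace of $(\C^{N\times N})^G$ such that $B(X,Y)$ is scalar for all $X,Y\in H$. Then $\Theta_F(H)\ne\mathsf V$ for every $F\in\C^{N\times p}$.
\end{lemma}

\begin{proof}
Suppose that $\Theta_F(H)=\mathsf V$. Then $F$ has rank $p$. After a unitary change of basis, its columns span the first $p$ coordinate vectors. Let $a_r(X)\in\C^D$ list the $r$th columns of the $X_\rho$ with $\rho\in G_+$, and let $b_r(X)\in\C^{D'}$ list the $r$th rows of the $X_\rho$ with $\rho\in G_-$. Here $D=N\,\#G_+$, and $D'$ is $0$ or $D$. Writing $B(X,Y)=\beta(X,Y)I_N$, we have
\begin{equation}\label{entries}
\la a_r(X),a_s(Y)\ra+\la b_s(X),b_r(Y)\ra=\delta_{r,s}\beta(X,Y),\qquad1\le r,s\le N .
\end{equation}
By surjectivity, the vectors $a_r(X)$ and $b_r(X)$ with $r\le p$ can be prescribed arbitrarily.

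If $p\ge2$, take $X$ with $a_1(X)=0$, $b_1(X)=0$ and $a_2(X)\ne0$. The cases $r=s=1$ and $r=s=2$ of \eqref{entries} give $\beta(X,X)=0$ and $\beta(X,X)>0$, a contradiction.

If $p=1$, take $X^1,\ldots,X^D\in H$ with $a_1(X^j)=e_j$ and $b_1(X^j)=0$. The case $r=s=1$ gives $\beta(X^j,X^k)=\delta_{j,k}$. The case $s=1<r$ gives $a_r(X^j)=0$ for $r\ge2$. The cases $r,s\ge2$ then show that the $(N-1)D$ vectors $b_r(X^j)$ with $r\ge2$ are orthonormal in $\C^{D'}$. This forces $N=2$ and $D'=D$, contrary to the hypothesis.
\end{proof}

\section{Generic Windows and Formal Orthogonality}

We call $g\in\cT$ \emph{generic} if the numbers $A_g(o)$, $o\in\cO$, are algebraically independent over $\Q$. In this section we prove that generic windows are residual. We then show that a sparse orthonormal system over a generic window contains many formally orthogonal pairs.

Windows will be perturbed by means of the real vector space
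\[
\fg:=\{X\in\cA: X^*=-X\text{ and }X^\rho=(\det\rho)X\text{ for all }\rho\in G\}.
\]
For $X\in\fg$ the operator $e^X$ is unitary. It commutes with every $U_\rho$ by \eqref{Uc}, and with $\pi(\gl)$ for $\gl\in\alpha^{-1}\Z^2$. For $g\in\cB$ the exponential series for $e^Xg$ converges in $\cB$, locally uniformly as $X$ ranges over a finite-dimensional space. Indeed, $X$ is bounded on $\cB_\gep$, and on $\cS$ each seminorm of $X^kg$ is $O(\|X\|_1^kk^s)$ for some $s$. By \eqref{wr}, $g\in\cT$ implies $e^Xg\in\cT$, and then $P_{e^Xg}=e^XP_ge^{-X}$.

\begin{lemma}\label{lem:commutant}
Let $\cV$ be a finite-dimensional real subspace of $\cA$ with $\mathsf E(T)=0$ for all $T\in\cV$. Every nonempty open subset of $\cT$ contains a window $g$ such that no nonzero $T\in\cV$ commutes with $P_g$.
\end{lemma}

\begin{proof}
Let $\cK(g):=\{T\in\cV:[T,P_g]=0\}$, and choose $g$ in the open set with $\dim\cK(g)$ minimal. Write $P:=P_g$ and $\cV=\cK(g)\oplus\cV'$. Fix $T\in\cK(g)$ and put $\partial(Y):=[T,[Y,P]]$. We shall prove that $T=0$.

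We first show that $\partial(\fg)$ is finite-dimensional. Let $X\in\fg$, $g_t:=e^{tX}g$ and $P_t:=P_{g_t}$. There is $\delta>0$ such that $\|[S,P_t]\|_1\ge\delta\|S\|_1$ for all $S\in\cV'$ and all small $t$. So $\cK(g_t)\cap\cV'=\{0\}$, and minimality gives $\cV=\cK(g_t)\oplus\cV'$. Hence there is $S_t\in\cV'$ with
\[
[S_t,P_t]=[T,P_t]=t\,\partial(X)+O(t^2).
\]
Thus $S_t/t$ is bounded as $t\to0$, and any limit point $S$ satisfies $\partial(X)=[S,P]$. Therefore $\partial(\fg)\subseteq[\cV',P]$.

Next we show that $\partial(\pi(\mu))=0$ for every $\mu\in\Z^2$. Choose $\nu\in\Z^2$ fixed by no element of $G\cup(-G)$ other than the identity, and integers $n_k\to\infty$ with $e^{2\pi i\alpha n_k}\to1$. Put $\gl_k:=n_k\nu+\mu$ and
\[
X_k:=i\sum_{\rho\in G}(\det\rho)\big(\pi(\rho\gl_k)+\pi(-\rho\gl_k)\big)\in\fg .
\]
The elements $\partial(X_k)$ lie in a fixed finite-dimensional space, and each of their coefficients tends to zero. So $\|\partial(X_k)\|_1\to0$.

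Now fix $\eta\in\Z^2$ and consider the coefficient of $\partial(X_k)$ at $n_k\nu+\eta$. The terms with $\pm\rho\ne I$ contribute $o(1)$, because $|n_k\nu\mp\rho\gl_k|\to\infty$. The other terms of $X_k$ add up to $i\pi(\gl_k)$ or $2i\pi(\gl_k)$. Since $\|[\pi(n_k\nu),c]\|_1\to0$ for each $c\in\cA_1$, the element $\partial(\pi(\gl_k))$ equals $\pi(n_k\nu)\partial(\pi(\mu))+o(1)$ up to a unimodular factor. So the coefficient of $\partial(\pi(\mu))$ at $\eta$ vanishes.

The last step is in the spirit of Posner's theorem on products of derivations \cite{pos57}. Put $P':=1-P$ and $Y:=\pi(\mu)$. Since $T$ commutes with $P$ and with $[Y,P]$, it commutes with $PYP'=-P[Y,P]$. That is,
\begin{equation}\label{posner}
TP\,YP'=PY\,P'T .
\end{equation}
Multiply on the right by $Y^*$ and average over $\mu$. By \eqref{average} and \eqref{Pg} we get $TP=Pz$, where $z:=\mathsf E(P'T)/(1-\alpha)$ is central. Then \eqref{posner} becomes $PY(zP'-P'T)=0$. Multiplying on the left by $Y^*$ and averaging gives $P'T=zP'$. Hence $T=z$, and so $T=\mathsf E(T)=0$.
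\end{proof}

\begin{theorem}\label{thm:generic}
The generic windows form a dense $G_\delta$ subset of $\cT$.
\end{theorem}

\begin{proof}
Let $\cO_0\subset\cO$ be finite with $-\cO_0=\cO_0$, and let $Q$ be a nonzero rational polynomial in variables indexed by $\cO_0$. Put $\mathbf A(g):=(A_g(o))_{o\in\cO_0}$. By Baire's theorem it suffices to show that the closed set $\{g\in\cT:Q(\mathbf A(g))=0\}$ has empty interior.

The vector $\mathbf A(g)$ lies in $\mathsf R:=\{t\in\C^{\cO_0}:t_{-o}=\ol{t_o}\}$. This is a real form of $\C^{\cO_0}$, so $Q$ vanishes on no nonempty open subset of $\mathsf R$. Let $\cV$ consist of the elements $T_t:=\sum_ot_o\sum_{\gl\in o}\pi(\gl)$ with $t\in\mathsf R$. They satisfy $T_t=T_t^*=T_t^\rho$. Every real linear functional on $\mathsf R$ has the form $a\mapsto\sum_o(\#o)t_oa_o$ with $t\in\mathsf R$, and its value at $\mathbf A(g)$ is $\la T_tg,g\ra$.

In a given nonempty open subset of $\cT$ choose $g$ as in Lemma~\ref{lem:commutant}. We claim that $X\mapsto\frac d{ds}\mathbf A(e^{sX}g)|_{s=0}$ maps $\fg$ onto $\mathsf R$. Otherwise there is a nonzero $T\in\cV$ such that, by \eqref{Pg},
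\[
0=\alpha\la[T,X]g,g\ra=\tau(XW)\quad\text{for all }X\in\fg,\qquad W:=[P_g,T].
\]
We have $W^*=-W$ and $W^\rho=(\det\rho)W$. So the restriction $X$ of $W$ to any finite set $S$ invariant under $G\cup(-G)$ belongs to $\fg$, and $\tau(XW)=-\sum_{\gl\in S}|W(\gl)|^2$. Thus $W=0$, contrary to the choice of $g$.

By the inverse function theorem, there is a finite-dimensional subspace of $\fg$ on which $X\mapsto\mathbf A(e^Xg)$ is a local diffeomorphism at $0$. Hence $Q(\mathbf A(e^Xg))\ne0$ for some arbitrarily small $X$.
\end{proof}

From now until the end of the proof of Theorem~\ref{thm:irrational}, we assume that
\begin{equation}\label{standing}
g\in\cT\text{ is generic},\quad\{c_ig\}_{i\in\N}\text{ is orthonormal},\quad c_i\in\cA,\quad\#\supp c_i\le K .
\end{equation}
A \emph{sunflower sequence} is a sequence $(c_{i_a})_{a\in\N}$ with distinct indices $i_a$ such that the supports of any two terms intersect in the same set $E$, called the \emph{kernel}. Its \emph{petals} $u_a\in\cA$ are obtained from $c_{i_a}$ by deleting the coefficients on $E$. The petals have pairwise disjoint supports.

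\begin{prop}\label{prop:formal}
Assume \eqref{standing}, and put $M_1:=(\#G)^2K^3$ and $M_0:=(K+1)M_1$. Let $(u_a)$ and $(v_b)$ be the petals of two sunflower sequences, not necessarily different, and let $F\subset\N$ be finite. Then for all large $b$ there are at most $M_0$ indices $a\in F$ such that $u_a$ and $v_b$ are not formally orthogonal.
\end{prop}

\begin{proof}
Denote the two sequences by $(c'_a)$ and $(c''_b)$, and their kernels by $E'$ and $E''$. Suppose that the conclusion fails for infinitely many $b$. After discarding finitely many of them, $\la c'_ag,c''_bg\ra=0$ for all $a\in F$. Define the $G$-invariant sets
\begin{gather*}
D_a(b):=G(\supp u_a-\supp v_b),\qquad D_*(b):=G(E'-\supp v_b),\\
D_0:=\bigcup_{a\in F}G(\supp c'_a-E'').
\end{gather*}
The element $(c''_b)^*c'_a$ is supported in $D_a(b)\cup D_*(b)\cup D_0$. Off $D_*(b)\cup D_0$ it agrees with $v_b^*u_a$.

The sets $D_a(b)$ and $D_*(b)$ have at most $(\#G)K^2$ points each. Since the $u_a$ have disjoint supports, a given point lies in $D_a(b)$ for at most $(\#G)K$ indices $a$. So each of these sets meets $D_a(b)$ for at most $M_1$ indices $a$. A greedy choice among the more than $M_0$ exceptional indices now gives $F_b\subseteq F$ with $\#F_b=K+1$ such that:
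\begin{itemize}
\item $u_a$ and $v_b$ are not formally orthogonal for $a\in F_b$;
\item the sets $D_a(b)$, $a\in F_b$, and $D_*(b)$ are pairwise disjoint.
\end{itemize}

Since the $v_b$ have disjoint supports, $\bigcup_{a\in F}D_a(b)$ avoids any prescribed finite set when $b$ is large. Choose exceptional $b_1<b_2<\cdots$ such that $\bigcup_{a\in F}D_a(b_j)$ avoids $D_0$ and all the sets $D_a(b_l)$ and $D_*(b_l)$ with $a\in F$ and $l<j$. For $a\in F_{b_j}$ choose an orbit $o(j,a)\in\cO$ contained in $D_a(b_j)$ with $L_{o(j,a)}(v_{b_j}^*u_a)\ne0$.

Fix $J\in\N$ and consider the $(K+1)J$ equations
\[
\la c'_ag,c''_{b_j}g\ra=0,\qquad1\le j\le J,\quad a\in F_{b_j}.
\]
By \eqref{inner} they are affine equations in finitely many, say $n$, of the numbers $A_g(o)$. The number $A_g(o(j,a))$ has a nonzero coefficient in equation $(j,a)$, and it occurs in no other equation $(l,a')$ with $l\le j$. So the linear parts of the equations are linearly independent.

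All coefficients lie in the field $\mathbb F$ generated over $\Q$ by $\omega$, the coefficients of $c'_a$ for $a\in F$, and the conjugates of the coefficients of $c''_{b_1},\ldots,c''_{b_J}$. Its transcendence degree is at most $1+K\,\#F+KJ$. Adjoining the $n$ numbers $A_g(o)$ raises this degree by at most $n-(K+1)J$. These numbers are algebraically independent over $\Q$, so
\[
n\le1+K\,\#F+KJ+n-(K+1)J .
\]
This is false for $J>1+K\,\#F$.
\end{proof}

\section{Tight Gabor Frames with Rational Redundancy}

In this section $\alpha=p/N$ in lowest terms. This includes Gr\"ochenig's case $\alpha=1/3$. We reduce a sparse orthonormal system to finitely many generators and then compare dimensions on the fibers.

We use the matrix form of the Zak transform (\cite{zz97} and \cite[Chapter~8]{grobook}). Put $Zf(x,\theta):=\sum_{j\in\Z}f(x+pj)e^{-2\pi ij\theta}$. For $z=(x,\theta)\in\Omega_0:=(0,1/N)\times(0,1)$ let
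\[
F_f(z):=\big(Zf(x-r\alpha-s,\theta)\big)_{0\le r<N,\ 0\le s<p}.
\]
The numbers $r\alpha+s$ represent $N^{-1}\Z$ modulo $p$. So $f\mapsto F_f$ is unitary from $\LL$ onto $L_2(\Omega_0;\C^{N\times p})$.

The operator $\pi(0,1)$ multiplies row $r$ by $e^{2\pi i(x-r\alpha)}$. The operator $\pi(1,0)$ permutes the rows cyclically and multiplies one of them by $e^{-2\pi i\theta}$. Hence
\[
F_{cf}(z)=c[z]F_f(z),\qquad c\in\cA,
\]
where $c\mapsto c[z]\in\C^{N\times N}$ is a $*$-homomorphism and the entries of $c[z]$ are trigonometric polynomials in $z$. The central elements act by scalars:
\begin{equation}\label{central}
\pi(Nk,Nl)[z]=\pm e^{2\pi i(Nlx-k\theta)}I_N .
\end{equation}

Let $\K$ be the field of quotients of trigonometric polynomials in $z$. It is closed under complex conjugation. For $c\in\cA$ put $\ev(c):=(c^\rho[\cdot])_{\rho\in G}\in(\K^{N\times N})^G$. The form $B$ in \eqref{BPi} is sesquilinear over $\K$, and
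\[
B(\ev(c),\ev(d))=\sum_{\rho\in G}(d^*c)^\rho[\cdot].
\]
By \eqref{central}, this matrix is scalar whenever $c$ and $d$ are formally orthogonal.

\begin{prop}\label{prop:generators}
Assume \eqref{standing}. There are a $\K$-subspace $\cH$ of $(\K^{N\times N})^G$ and a finite set $E\subset\Z^2$ such that
\begin{enumerate}
\item[(i)] $B(X,Y)$ is scalar for all $X,Y\in\cH$;
\item[(ii)] each $c_i$ is the sum of an element $u\in\cA$ with $\ev(u)\in\cH$ and an element supported in $E$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $(u_a)$ be the petals of a sunflower sequence. The finite-dimensional spaces $\operatorname{span}_\K\{\ev(u_a):a\ge n\}$ decrease with $n$, so they are eventually equal to one space $\cH_u$. Let $\cH$ be the sum of the spaces $\cH_u$ over all sunflower sequences.

To prove (i), take two petal sequences $(u_a)$ and $(v_b)$. Choose disjoint finite sets $F_0,\ldots,F_{M_0}\subset\N$ such that $\{\ev(u_a):a\in F_j\}$ spans $\cH_u$ for each $j$. Apply Proposition~\ref{prop:formal} to their union. For each large $b$ there is a $j$ such that $u_a$ is formally orthogonal to $v_b$ for all $a\in F_j$. Hence $B(X,\ev(v_b))$ is scalar for all $X\in\cH_u$ and all large $b$. These $\ev(v_b)$ span $\cH_v$, and (i) follows by sesquilinearity.

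Suppose that (ii) fails for every finite $E$. Then for each $n$ there is an index $i_n$ for which it fails with $E=\Z^2\cap[-n,n]^2$. A fixed index can occur only finitely often, since $c_i$ has finite support. So $(c_{i_n})$ has a sunflower subsequence. For large $n$ in this subsequence, the kernel lies in $[-n,n]^2$ and the petal is mapped into $\cH$ by $\ev$. This contradicts the choice of $i_n$.
\end{proof}

\begin{theorem}\label{thm:rational}
Let $\alpha=p/N$, and suppose that $N\ge3$ or $G_-=\emptyset$. Under \eqref{standing}, the closed span of $\{c_ig\}_{i\in\N}$ has infinite codimension in $\LL$.
\end{theorem}

\begin{proof}
Choose $\nu\in\Lambda_0$ such that the points $\rho\nu$, $\rho\in G$, are distinct, and write $\pi(\rho\nu)[z]=\chi_\rho(z)I_N$. By \eqref{central} the functions $\chi_\rho$ are, up to signs, distinct characters. So there is a small disc $\Omega\subset\Omega_0$ such that the sets $\chi_\rho(\Omega)$ are pairwise disjoint. Let $V_\Omega$ be the space of all $f\in\LL$ such that $F_f$ vanishes off $\Omega$.

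By \eqref{Urho}, $U_\rho^{-1}V_\Omega$ lies in the spectral subspace of $\pi(\nu)$ for the set $\chi_\rho(\Omega)$. For $\rho\in G_-$, the conjugation coming from $\pi(-\rho\nu)=\pi(\rho\nu)^*$ is cancelled by the antilinearity of $U_\rho$. Hence the spaces $U_\rho^{-1}V_\Omega$ are mutually orthogonal. It follows that the bounded linear map
\[
\Phi:\LL\to L_2(\Omega;\mathsf V),\qquad\Phi f:=\big((F_{U_\rho f})_{\rho\in G_+},(F_{U_\rho f}^*)_{\rho\in G_-}\big)\big|_\Omega,
\]
is onto. Indeed, given $h_\rho\in V_\Omega$, the function $f=\sum_\rho U_\rho^{-1}h_\rho$ satisfies $F_{U_\rho f}=F_{h_\rho}$ on $\Omega$. By \eqref{Uc} and $U_\rho g=g$,
\begin{equation}\label{Phicg}
\Phi(cg)(z)=\Theta_{F_g(z)}\big(\ev(c)(z)\big),\qquad c\in\cA,\quad\text{a.e. }z\in\Omega .
\end{equation}

Let $\cH$ and $E$ be as in Proposition~\ref{prop:generators}, and let $X^1,\ldots,X^t$ be a $\K$-basis of $\cH$. For almost every $z$ put
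\[
H(z):=\operatorname{span}_\C\{X^1(z),\ldots,X^t(z)\},\qquad R(z):=\Theta_{F_g(z)}(H(z)).
\]
The form $B$ is scalar on $H(z)$. So Lemma~\ref{lem:fiber} gives $\dim R(z)<\dim\mathsf V$ almost everywhere.

The space $R(z)$ is spanned by finitely many measurable vector fields, and its dimension is constant on some set $\Omega'\subseteq\Omega$ of positive measure. A measurable matrix of constant rank has a measurable orthonormal basis of its kernel (\cite[Lemma~2.2]{han17}). Hence there is a measurable unit vector field on $\Omega'$ orthogonal to $R(z)$. Its products with functions in $L_2(\Omega')$ show that the closed subspace
\[
\mathscr R:=\{h\in L_2(\Omega;\mathsf V):h(z)\in R(z)\text{ a.e.}\}
\]
has infinite codimension. Since $\Phi$ is onto, so does $\Phi^{-1}(\mathscr R)$.

By \eqref{Phicg} and Proposition~\ref{prop:generators}(ii), every $c_ig$ belongs to
\[
\Phi^{-1}(\mathscr R)+\operatorname{span}\{\pi(\gl)g:\gl\in E\}.
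\]
This space is closed and has infinite codimension.
\end{proof}

\section{Tight Gabor Frames with Irrational or Arbitrary Redundancy}

In this section we first treat irrational $\alpha$, where formal orthogonality confines the frame elements in use to finitely many lines. We then combine the two cases.

\begin{prop}\label{prop:lines}
Let $\alpha$ be irrational and assume \eqref{standing}. Then $D:=\bigcup_i\supp c_i$ lies in a finite union of lines.
\end{prop}

\begin{proof}
Otherwise we can choose distinct points $\gl_a=(n_a,m_a)\in D$, $a\in\N$, no three of which are collinear. Let $\gl_a\in\supp c_{i_a}$. After passing to a subsequence several times, we may assume the following.
\begin{enumerate}
\item[(1)] $(c_{i_a})$ is a sunflower sequence with petals $u_a$, and $\gl_a\in\supp u_a$.
\item[(2)] $u_a$ and $u_b$ are formally orthogonal for all $a<b$. Indeed, by Ramsey's theorem there is a subsequence in which either all pairs or no pairs are formally orthogonal, and Proposition~\ref{prop:formal} excludes the second case.
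\item[(3)] Any two of the sets $\Sigma_a:=\{(\rho,s)\in G\times\Z^2:\rho\gl_a+s\in\supp u_a\}$ have the same intersection $\Sigma$. This is the sunflower lemma, since $\#\Sigma_a\le K\,\#G$. Note that $(I,0)\in\Sigma$.
\item[(4)] $(\gl_a)$ is strictly monotone in the lexicographic order of $\Z^2$.
\end{enumerate}

Let $a<b$. Since $\Lambda_0=\{0\}$ and $\gl_a\ne\gl_b$, item (2) gives
\begin{equation}\label{orbitsum}
\sum_{\rho\in G}(u_b^*u_a)\big(\rho(\gl_a-\gl_b)\big)=0 .
\end{equation}
By \eqref{rule}, $u_b^*u_a=\sum_{\gl,\mu}u_a(\gl)\ol{u_b(\mu)}\,\omega^{\sigma(\gl,\mu)}\pi(\gl-\mu)$. The equality $\gl-\mu=\rho(\gl_a-\gl_b)$ means that $\gl=\rho\gl_a+s$ and $\mu=\rho\gl_b+s$ for one $s$. By (3), such a pair contributes exactly when $(\rho,s)\in\Sigma$, and then
\[
\sigma(\gl,\mu)=(\det\rho)\,\sigma(\gl_a,\gl_b)+\sigma(\rho\gl_a,s)-\sigma(\rho\gl_b,s).
\]
Let $y_a^\pm$ be the vector with entries $u_a(\rho\gl_a+s)\,\omega^{\sigma(\rho\gl_a,s)}$, indexed by the $(\rho,s)\in\Sigma$ with $\rho\in G_\pm$. Then $y_a^+\ne0$. With $\xi_b:=(\omega^{-2m_b},\omega^{2n_b})$ we have $\omega^{2\sigma(\gl_a,\gl_b)}=\xi_b^{\gl_a}$, and \eqref{orbitsum} becomes
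\begin{equation}\label{twoterms}
\xi_b^{\gl_a}\la y_a^+,y_b^+\ra+\la y_a^-,y_b^-\ra=0,\qquad a<b .
\end{equation}

After dropping finitely many terms, every tail of $(y_a^\pm)$ spans the same space $Y^\pm$. By (4) we can choose disjoint finite sets $F^+$ and $F^-$ such that $\{y_a^\pm:a\in F^\pm\}$ is a basis of $Y^\pm$, and $\gl_a$ is lexicographically larger than $\gl_{a'}$ for all $a\in F^+$ and $a'\in F^-$. In orthonormal coordinates of $Y^+\oplus Y^-$, let $\Delta(\xi)$ be the square matrix with rows $(\xi^{\gl_a}y_a^+,y_a^-)$, $a\in F^+\cup F^-$.

Expand $\det\Delta(\xi)$ along the columns belonging to $Y^+$. The lexicographically largest exponent is $\sum_{a\in F^+}\gl_a$. It occurs once, and its coefficient is, up to sign, the product of the determinants of the two bases. So $\det\Delta$ is a nonzero Laurent polynomial.

For $b>\max(F^+\cup F^-)$, equation \eqref{twoterms} says that $\Delta(\xi_b)$ annihilates the conjugate of the nonzero vector $(y_b^+,y_b^-)$. Hence $\det\Delta(\xi_b)=0$. Since $\omega^2$ is not a root of unity, Lemma~\ref{lem:lines} places all these $\gl_b$ on finitely many lines. This is impossible, because no three of them are collinear.
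\end{proof}

\begin{theorem}\label{thm:irrational}
Let $\alpha$ be irrational. Under \eqref{standing}, the closed span of $\{c_ig\}_{i\in\N}$ has infinite codimension in $\LL$.
\end{theorem}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto this span. By Proposition~\ref{prop:lines} there are distinct points $\nu_k\in\Z^2$ with $\operatorname{dist}(\nu_k,D)\to\infty$. Put $f_k:=\pi(\nu_k)g$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:columns},
\[
\|\Pi f_k\|^2=\sum_i|\la f_k,c_ig\ra|^2\le KC\sum_{\gl\in D}|A_g(\nu_k-\gl)|^2\longrightarrow0 .
\]
The unit vectors $f_k$ tend weakly to zero by \eqref{tight}. If $I-\Pi$ had finite rank, then also $\|(I-\Pi)f_k\|\to0$, a contradiction.
\end{proof}

Theorems~\ref{thm:generic}, \ref{thm:rational} and \ref{thm:irrational} together give our main result.

\begin{theorem}\label{thm:main}
Let $0<\alpha<1$, let $G$ be a finite subgroup of $GL_2(\Z)$, and let $\cB$ be $\cS$ or $\cB_\gep$. Suppose that $\alpha\ne1/2$ or $G\subset SL_2(\Z)$. Then there is a dense $G_\delta$ set of windows $g\in\cT$ with the following property: for every $K\in\N$, every orthonormal system that is $K$-sparse over $g$ has an infinite-dimensional orthogonal complement in $\LL$. In particular, there is no Wilson-type basis over such a window.
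\end{theorem}

The theorem also shows that at redundancy two a reflection symmetry, such as the reality of $\wh g$ in \eqref{djj}, cannot be dropped or replaced by a rotational one. For real even windows we obtain a complete characterization.

\begin{cor}\label{cor:two}
For $0<\alpha<1$ the following statements are equivalent:
\begin{enumerate}
\item[(1)] The redundancy $1/\alpha$ equals $2$.
\item[(2)] There is a Wilson-type basis over every real even tight window in $\cS$.
\item[(3)] The windows admitting a Wilson-type basis form a nonmeager subset of the real even tight windows in $\cS$.
\item[(4)] There is a Wilson-type basis over every real even tight window $g$ such that $g$ and $\wh g$ decay exponentially.
\end{enumerate}
\end{cor}

\begin{proof}
The Gaussian $e^{-\pi x^2}$ generates a frame for every $\alpha<1$ (\cite{lyu92,sw92}). Its normalized canonical tight window is real and even, and it decays exponentially together with its Fourier transform (\cite{bj00,str01}). So for $G=\{\diag(\pm1,\pm1)\}$ the space $\cT$ is nonempty when $\cB=\cS$, and when $\cB=\cB_\gep$ with $\gep$ small.

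A real even function has a real Fourier transform, so (1) implies (2) and (4) by \eqref{djj}. Baire's theorem shows that (2) implies (3). If (1) fails, then (3) and (4) fail by Theorem~\ref{thm:main}.
\end{proof}

Unlike \cite[Theorem~1.3]{bo18}, which concerns one formula and integer redundancies, Theorem~\ref{thm:main} excludes all formulas with a bounded number of terms, for every real redundancy other than two. In particular it excludes the $N$-term combinations suggested in \cite{bo18} as a construction valid for all symmetric tight windows. On the other hand, its windows come from a category argument, and we do not know whether the canonical tight window of the Gaussian is among them.

We close with an example showing that three features of Theorem~\ref{thm:main} are needed.

\medskip
\noindent\textbf{Example.}
(a) \emph{The number of terms must be bounded.} For any tight window $g$, the Gram--Schmidt process applied to an enumeration of $\GS(g)$ gives an orthonormal basis of finite combinations.

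(b) \emph{The orthogonality must be exact.} Let $g\in\cS$ be any tight window for any $\alpha$, and let $\{w_i\}$ be a basis \eqref{djj} built from a Schwartz window of redundancy two. Each $w_i$ combines the time-frequency shifts of one Schwartz function at two points $\nu_i,\nu_i'$ of a fixed lattice, and each point belongs to at most two indices $i$. So the coefficients of $w_i$ in \eqref{tight} satisfy
\[
|\la w_i,\pi(\gl)g\ra|\le C\big(1+\operatorname{dist}(\gl,\{\nu_i,\nu_i'\})\big)^{-3}.
\]
Discard the terms at distance greater than $r$. The discarded matrix has row and column sums $O(1/r)$, hence norm $O(1/r)$ by Schur's test. For large $r$ the truncated functions therefore form a Riesz basis with bounds $1+O(1/r)$ that is $O(r^2)$-sparse over $g$.

(c) \emph{Exceptional windows can occur.} Let $\alpha=1/(2k)$ with $k\in\N$, and let $g$ be a real even tight window of redundancy two. Up to phases, $\GS(g)$ is a union of $k$ translates of a tight frame, so it is tight. The basis \eqref{djj} is $2$-sparse over $g$. For $k\ge2$, Theorem~\ref{thm:main} shows that arbitrarily small perturbations of such a Schwartz window, within the real even tight windows, admit no Wilson-type basis at all.

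\end{document}
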